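\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corintro}[theointro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\cX{\mathcal{X}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
\def\fz{\mathfrak{z}}
\def\fF{\mathfrak{F}}
\def\Harm{\mathbf{H}}
\def\Isom{\mathrm{Isom}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Deformation of extremal metrics: a short proof]
{A short proof of the equivariant deformation theorem for extremal metrics}
\author{Claude}
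\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an extremal K\"ahler metric on a closed complex manifold $\cX$,
and let $G$ be a compact group of isometries whose Lie algebra contains the
extremal vector field. Rollin, Simanca and Tipler proved that, when the
Futaki invariant relative to $G$ is nondegenerate, every small
$G$-invariant complex deformation of $\cX$ carries a family of extremal
metrics of dimension $h^{1,1}(\cX)$. We give a short proof by solving
$ds_\omega+\iota_\xi\omega=0$ for a K\"ahler form $\omega$ and a Killing
field $\xi$ together. This equation takes its values in a fixed Banach
space, its linearization is triangular, and its derivative with respect to
the K\"ahler class never has to be calculated.
\end{abstract}

\maketitle

\section{Introduction}
K\"ahler metrics survive small deformations of the complex structure, by a
theorem of Kodaira and Spencer \cite{ks}. Extremal metrics need not
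\cite{bdb}. Rollin, Simanca and Tipler \cite{rst} found a sufficient
condition for them to do so, and the purpose of this note is to prove their
theorem in a simpler way.

A \emph{polarization} of a closed connected complex manifold $\cX$, of
complex dimension $n$, is a K\"ahler class $\Omega$. Following Calabi
\cite{c1}, a K\"ahler metric $g$ in $\Omega$ is \emph{extremal} if it is
critical, within $\Omega$, for the $L^2$ norm of the scalar curvature
$s_g$. Equivalently, $J\nabla s_g$ is a Killing field. We identify a
K\"ahler metric $g$ with its form $\omega_g$.

\subsection{Main result}
Let $\cM\to B$ be a smooth family of complex deformations of
$\cX\simeq\cM_0$, over a ball $B\subset\RR^m$ centered at the origin. A
polarization of the family is a smooth family $\Theta$ of K\"ahler classes
$\Theta_t$ on the fibers $\cM_t$; we require $\Theta_0=\Omega$. A
\emph{representative} of $\Theta$ is a $2$-form $\beta$ on $\cM$ whose
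restriction $\omega_t$ to each fiber is the form of a K\"ahler metric $g_t$
in $\Theta_t$.

Let $G$ be a compact subgroup of $G'=\Isom_0(\cX,g)$, with Lie algebra
$\fg$, and let $\fz_0$ be the space of $G$-invariant elements of $\fg$ that
have a zero. The reduced scalar curvature $s^G$ of a $G$-invariant K\"ahler
metric is the part of the scalar curvature orthogonal to the potentials of
$\fz_0$. It is recalled in \S\ref{s2}, along with the relative Futaki
invariant.

When the action of $G$ extends to the fibers and preserves $\beta$, we
identify the fibers equivariantly. Each invariant K\"ahler form on $\cM_t$
is then
$$\omega_t+\alpha+dd^c\phi,$$
where $\alpha$ is $g_t$-harmonic and $\phi$ is invariant with $g$-mean zero
(see \S\ref{s3}). We call it \emph{normalized} if $\phi$ is
$L^2(g)$-orthogonal to the $g$-potentials of $\fz_0$.

\begin{theointro}[Rollin--Simanca--Tipler]\label{theo}
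Let $(\cM\to B,\Theta)$ be a polarized deformation of $(\cX,\Omega)$, let
$g$ be an extremal metric in $\Omega$, and let $G\subset\Isom_0(\cX,g)$ be
a compact subgroup. Assume that
\begin{itemize}
\item the action of $G$ extends to a smooth action on $\cM$ that preserves
each fiber and is holomorphic on it;
\item $s^G_g=0$;
\item $g$ is Futaki nondegenerate relative to $G$.
\end{itemize}
Let $\beta$ be any $G$-invariant representative of $\Theta$ with $g_0=g$.
After shrinking $B$, the following hold.
\begin{enumerate}
\item For every $t\in B$, the normalized $G$-invariant K\"ahler metrics on
$\cM_t$ that are near $g_t$ and satisfy $s^G=0$ form a nonempty smooth
manifold of dimension $h^{1,1}(\cX)$. Without the normalization, they form a
smooth manifold of dimension $h^{1,1}(\cX)+\dim\fz_0$.
\item There is a polarization $\Theta'$ with $\Theta'_0=\Omega$ such that
every $\Theta'_t$ contains an extremal metric. In particular, $\Theta'$ is
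as close to $\Theta$ as we wish once $B$ is small enough.
\end{enumerate}
\end{theointro}

\begin{remark}
The normalization is left implicit in the introduction of \cite{rst}, but
it is imposed in the precise statement of \cite[\S4.4]{rst}, which is
contained in Theorem~\ref{theotech} below. It cannot be omitted. For
$\cX=\CC\mathbb P^1$ and $G=S^1$, rescaling the round metric and pulling it
back by $z\mapsto\lambda z$ gives a two-parameter family of solutions,
although $h^{1,1}=1$. The normalization only removes automorphisms of this
kind (see \S\ref{gauge}).
\end{remark}

The case $G=\{1\}$ is due to LeBrun and Simanca \cite{ls2}, and a case with
maximal torus symmetry is \cite[Lemma 4]{acgt}. Li \cite{li} gave another
treatment of constant scalar curvature metrics, assuming that all invariant
Killing potentials come from $G$. The proof in \cite{rst} linearizes $s^G$
itself, as do the Sasakian and weighted analogues \cite{vc,fut2}. Since
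$s^G$ is defined by a projection that moves with the metric, that proof
builds and trivializes a Banach bundle of complements to the Killing
potentials. It then uses formulas for the variations of the potentials and
of $s^G$, in the directions of both $\phi$ and $\alpha$, and an index
computation.

We solve instead the equation
$$ds_\omega+\iota_\xi\omega=0,\qquad \xi\in\fz_0,$$
with $\xi$ as a further unknown. Its left-hand side is an exact $1$-form,
and the space of exact forms does not depend on the metric or on the
complex structure, so no Banach bundle appears. The only variation formula
needed is the classical one for the scalar curvature in a fixed class. The
linearization is triangular, and the solutions come out as a graph whose
dimension can be read off. We also do without the rigidity theorem for
compact group actions and the comparison of normalizers with centralizers
that are used in \cite{rst}.

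Several ideas are borrowed. The use of the implicit function theorem, with
the derivative of the Futaki invariant controlling the cokernel, is that of
\cite{ls2,rst}. The vector field is treated as an unknown in the gluing
construction of Arezzo, Pacard and Singer \cite{aps}. The cancellation in
Lemma~\ref{diff} appears there too, credited to Calabi and to
LeBrun--Simanca. What this note adds is that, in these variables, the class
and the complex structure can be varied with no further computation.

\subsection{Applications}
The refined Theorem~\ref{theotech} says in which directions $\Theta$ has to
move. In the following case, which underlies the applications in
\cite{rst}, it does not move at all.

\begin{corintro}\label{cor}
In Theorem~\ref{theo}, replace the last two assumptions by the assumption
that every $G$-invariant Killing field of $g$ with a zero lies in $\fg$.
Then $\Theta_t$ contains an extremal metric for all small $t$. If
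$\fz_0=0$, this metric has constant scalar curvature.
\end{corintro}

\subsection{Plan of the paper}
Definitions and the classical facts that we quote are collected in
\S\ref{s2} and \S\ref{s3}. Theorem~\ref{theo} is proved in
\S\S\ref{setup}--\ref{surj}, and Corollary~\ref{cor} in \S\ref{s5}.

\section{Extremal metrics}\label{s2}

\subsection{Holomorphic vector fields}
Our conventions are $\omega_g=g(J\cdot,\cdot)$, $d^cf=-df\circ J$ and
$\Delta=\delta d$. A \emph{potential} of a vector field $\xi$ is a real
function $v$ with $\iota_\xi\omega_g=-dv$, that is, $\xi=J\nabla v$. We use
two classical facts about a closed K\"ahler manifold; see \cite{ls2,aps}
and \cite[Chapter 4]{sz}.
\begin{itemize}
\item[(K1)] Killing fields are holomorphic, and a Killing field has a
potential if and only if it has a zero.
\item[(K2)] Let $\nabla^-d\phi$ be the $J$-anti-invariant part of the
Hessian of $\phi$. The real operator $\LL_g=(\nabla^-d)^*\nabla^-d$ is
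self-adjoint and elliptic of order four. Its kernel consists of the
potentials of Killing fields, and
$$\frac{d}{d\tau}\Big|_{\tau=0}s_{\omega_g+\tau dd^c\phi}
=-2\LL_g\phi+\la ds_g,d\phi\ra .$$
\end{itemize}

\subsection{The reduced scalar curvature}
Let $\omega$ be a $G$-invariant K\"ahler form. By (K1), every element of
$\fz_0$ has a potential with respect to $\omega$. Let $P_\omega$ be the
finite-dimensional space of all these potentials, constants included, and
let $\pi_\omega$ be the $L^2(\omega)$-orthogonal projection onto
$P_\omega^\perp$. The \emph{reduced scalar curvature} is
$s^G_\omega=\pi_\omega s_\omega$. Thus
\begin{equation}\label{equiv}
s^G_\omega=0\quad\Longleftrightarrow\quad
ds_\omega+\iota_\xi\omega=0\ \text{ for some }\xi\in\fz_0 .
\end{equation}
In that case $\xi=J\nabla s_\omega$, and $\omega$ is extremal.

\subsection{The relative Futaki invariant}
Let $\fz_0'\supset\fz_0$ be the space of $G$-invariant Killing fields of
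$g$ that have a zero. If $\Xi\in\fz'_0$ has potential $v$ with respect to a
$G'$-invariant K\"ahler form $\omega$, the \emph{Futaki invariant relative
to $G$} is
\begin{equation}\label{futaki}
\fF_{G,[\omega]}(\Xi)=\int_\cX v\,s^G_\omega\,d\mu_\omega .
\end{equation}
This is the invariant $\fF^c$ of \cite[\S2.3]{rst}. It depends only on the
class $[\omega]$ \cite{fut,c2,fm}.

Let $\Harm_0$ be the space of real $g$-harmonic $(1,1)$-forms. These forms
are $G'$-invariant, since the connected group $G'$ acts trivially on
cohomology. For $\alpha\in\Harm_0$ we may therefore use
$\omega=\omega_g+\tau\alpha$ in \eqref{futaki}, and we set
$$\dot\fF_\Xi(\alpha)
=\frac{d}{d\tau}\Big|_{\tau=0}\fF_{G,\Omega+\tau[\alpha]}(\Xi).$$

\begin{definition}\label{nondeg}
Let $V\subset\Harm_0$ be a subspace. The Futaki invariant is
\emph{nondegenerate on $V$} if every $\Xi\in\fz_0'$ with
$\dot\fF_\Xi|_V=0$ lies in $\fz_0$. The metric $g$ is \emph{Futaki
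nondegenerate relative to $G$} if this holds for $V=\Harm_0$.
\end{definition}

For connected $G$, the hypothesis of \cite{rst} is that
$\Xi\mapsto\dot\fF_\Xi|_V$ is injective on $\fp_0/\fg_0$. Here $\fp_0$
consists of the Killing fields with zeros that normalize $\fg$, and
$\fg_0=\fg\cap\fp_0$. This implies our condition, because
$\fz_0'\subset\fp_0$ and $\fz_0'\cap\fg_0=\fz_0$. For disconnected $G$, our
condition is that of \cite[\S4.5]{rst}.

\section{Deformations of the complex structure}\label{s3}
From now on, $\cM$, $G$, $g$ and $\beta$ are as in Theorem~\ref{theo}.

\subsection{Complex deformations}
Choose a $G$-invariant Riemannian metric on $\cM$. The orthogonal
complements of the fibers form a $G$-invariant connection. Parallel
transport along the rays of $B$ then gives an equivariant diffeomorphism
$\cM\simeq B\times M$, where $M$ is the manifold underlying $\cX$. Fix this
or any other equivariant trivialization that is the identity on $\cM_0$.

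We now have one action of $G$ on $M$, and a smooth family of invariant
K\"ahler structures $(J_t,\omega_t)$. The space $\fz_0$ is defined by the
action alone, so it does not depend on $t$.

\subsection{Polarized deformations}\label{chart}
By Kodaira and Spencer \cite{ks}, the spaces $\Harm_t$ of real
$g_t$-harmonic $(1,1)$-forms on $(M,J_t)$ form a smooth vector bundle of
rank $h^{1,1}(\cX)$ near $t=0$. Fix a smooth family of isomorphisms
$h_t:\Harm_0\to\Harm_t$ with $h_0=\mathrm{id}$. The elements of $\Harm_t$
are $G$-invariant, as $G$ preserves $g_t$ and acts trivially on cohomology.

Fix an integer $k>n$, so that the Sobolev space $L^2_k(M)$ is a Banach
algebra of H\"older continuous functions. Let $E_k\subset L^2_k(M)$ consist
of the real $G$-invariant functions with $g$-mean zero. By the Hodge
decomposition and the $dd^c$-lemma,
$$(\alpha,\phi)\mapsto h_t\alpha+dd^c_t\phi$$
is an isomorphism from $\Harm_0\times E_{k+4}$ onto the space of closed
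invariant real $(1,1)$-forms on $(M,J_t)$ of class $L^2_{k+2}$. It is norm
continuous in $t$, hence uniformly bounded above and below for small $t$.
The forms
$$\omega_{t,\alpha,\phi}=\omega_t+h_t\alpha+dd^c_t\phi$$
therefore parametrize all invariant K\"ahler metrics on $\cM_t$ near $g_t$,
uniformly in $t$.

\section{Deformations of extremal metrics}\label{s4}

\subsection{The equivariant deformation problem}\label{setup}
Fix a subspace $V\subset\Harm_0$. Let $\xi\in\fz_0$, and let
$\omega=\omega_{t,\alpha,\phi}$ with $(t,\alpha,\phi)$ small in
$B\times V\times E_{k+4}$. Since $\xi$ preserves $J_t$ and $\phi$, Cartan's
formula gives
\begin{equation}\label{cartan}
\iota_\xi dd^c_t\phi=-d\big(d^c_t\phi(\xi)\big).
\end{equation}
The form $\iota_\xi\omega_{t,\alpha,0}$ is exact by (K1), so
$\iota_\xi\omega$ is exact. We may thus define
$F=F(t,\alpha,\phi,\xi)\in E_k$ by
\begin{equation}\label{defF}
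dF=ds_\omega+\iota_\xi\omega .
\end{equation}
The map $F$ is smooth. Indeed, $s_\omega$ is polynomial in the metric, its
inverse and its first two derivatives, and $F$ is obtained from the
right-hand side of \eqref{defF} by the fixed operator
$\Delta_g^{-1}\delta_g$.

By \eqref{equiv}, we have $s^G_\omega=0$ exactly when $F$ vanishes for some
$\xi$. In particular, $F$ vanishes at $o=(0,0,0,\xi_g)$, where
$\xi_g=J_0\nabla s_g\in\fz_0$.

\subsection{Analytical considerations}
Let $N$ be the kernel of $\LL_g$ in $E_k$. By (K1) and (K2), taking the
$g$-potential with mean zero is an isomorphism $\zeta\mapsto v_\zeta$ from
$\fz_0'$ to $N$. Let $K\subset N$ be the image of $\fz_0$. We have
$L^2(g)$-orthogonal decompositions
$$N=K\oplus R,\qquad E_k=N\oplus U_k .$$
Since $\LL_g$ is elliptic, self-adjoint and $G$-equivariant,
$\LL_g:U_{k+4}\to U_k$ is an isomorphism.

Let $A:V\to E_k$ be the partial derivative of $F$ in $\alpha$ at $o$. We
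shall not need a formula for it.

\begin{lemma}\label{diff}
The differential of $F|_{t=0}$ at $o$ is
$(\alpha,\phi,\zeta)\mapsto A\alpha-2\LL_g\phi-v_\zeta$.
\end{lemma}

\begin{proof}
We differentiate \eqref{defF}. In the direction $\zeta$, we get
$\iota_\zeta\omega_g=-dv_\zeta$. In the direction $\phi$, (K2) and
\eqref{cartan} give
$$d\big(-2\LL_g\phi+\la ds_g,d\phi\ra-d^c\phi(\xi_g)\big).$$
The last two terms cancel because $\xi_g=J_0\nabla s_g$. Finally,
$v_\zeta$ and $\LL_g\phi$ have mean zero.
\end{proof}

\subsection{Surjectivity}\label{surj}
Let $A_R:V\to R$ be the $R$-component of $A$.

\begin{proposition}\label{onto}
If the Futaki invariant is nondegenerate on $V$, then $A_R$ is surjective.
\end{proposition}

\begin{proof}
Let $v\in R$, $\Xi=J_0\nabla v$ and $\alpha\in V$. We use the subscript
$\tau$ for objects attached to the metric $\omega_g+\tau\alpha$ on $\cX$.
Thus $v_\tau$ is the potential of $\Xi$ with $g$-mean zero, and
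$F_\tau=F(0,\tau\alpha,0,\xi_g)$. By \eqref{defF}, the function
$s_\tau-F_\tau$ is a potential of $\xi_g$, so $s^G_\tau=\pi_\tau F_\tau$.
Hence
$$\fF_{G,\Omega+\tau[\alpha]}(\Xi)
=\int_\cX(\pi_\tau v_\tau)\,F_\tau\,d\mu_\tau .$$
Potentials with $g$-mean zero are affine in $\tau$. So $P_\tau$ has a basis
that is continuous in $\tau$, and $\pi_\tau v_\tau\to\pi_0v=v$ as
$\tau\to0$. Also $F_\tau/\tau\to A\alpha$, because $F(o)=0$. Dividing by
$\tau$, we find
$$\dot\fF_\Xi(\alpha)=\int_\cX v\,A\alpha\,d\mu_g .$$
If $v$ is orthogonal to $A_R(V)$, nondegeneracy therefore gives
$\Xi\in\fz_0$. Then $v\in K\cap R=0$.
\end{proof}

\begin{theorem}\label{theotech}
Assume that $s^G_g=0$ and that the Futaki invariant is nondegenerate on
$V\subset\Harm_0$. There are arbitrarily small neighborhoods $\cU$ of the
origin in $V\times E_{k+4}$ such that, after shrinking $B$, the sets
$$\widehat S=\{(t,\alpha,\phi)\in B\times\cU\ :\
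s^G_{\omega_{t,\alpha,\phi}}=0\},\qquad
S=\widehat S\cap\{\phi\perp K\}$$
are smooth submanifolds. Their projections to $B$ are surjective
submersions, with fibers of dimension $\dim V+\dim\fz_0$ and $\dim V$,
respectively. All the corresponding metrics are smooth.
\end{theorem}

\begin{proof}
Write $V=V_0\oplus V_1$ with $V_0=\ker A_R$. Decompose
$\alpha=\alpha_0+\alpha_1$ accordingly, and write $\phi=\nu+u$ with
$\nu\in N$ and $u\in U_{k+4}$. By Lemma~\ref{diff}, the partial
differential of $F$ at $o$ in the variables $(\alpha_1,u,\xi)$ is
$$\begin{pmatrix}A_R&0&0\\ {*}&-2\LL_g&0\\ {*}&0&-v_\bullet\end{pmatrix}
:\ V_1\oplus U_{k+4}\oplus\fz_0\longrightarrow R\oplus U_k\oplus K .$$
The three diagonal entries are isomorphisms, the first by
Proposition~\ref{onto}. By the implicit function theorem, the zeros of $F$
near $o$ form the graph of a smooth map
$$(t,\alpha_0,\nu)\mapsto(\alpha_1,u,\xi),$$
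defined on a product neighborhood of the origin in
$B\times V_0\times K\times R$.

If $(t,\alpha,\phi)$ is small and $s^G_\omega=0$, the field
$\xi=-\omega^{-1}ds_\omega$ of \eqref{equiv} is close to $\xi_g$ in $L^2$,
hence in the finite-dimensional space $\fz_0$. So no solution is missed,
and for a suitable product neighborhood $\cU$ the set $\widehat S$ is the
graph of $(t,\alpha_0,\nu)\mapsto(\alpha_1,u)$. The subset $S$ is the part
of this graph where $\nu\in R$. The assertions on the projections follow,
since $\dim V_0+\dim R=\dim V$ and $\dim K=\dim\fz_0$.

Smoothness of the metrics is the usual bootstrap. By \eqref{cartan}, a
solution satisfies $s_\omega=w+d^c_t\phi(\xi)$ with $w$ smooth. In
holomorphic coordinates, $s_\omega=\Delta_\omega f$ with
$f=\log\det(\omega_{i\bar\jmath})$. Suppose that $\phi\in C^{l,\gamma}$
with $l\geq4$ and $0<\gamma<1$; for $l=4$ this holds by Sobolev embedding.
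Then $\Delta_\omega$ has $C^{l-2,\gamma}$ coefficients, and Schauder theory
gives $f\in C^{l,\gamma}$. Differentiating the definition of $f$ gives
$\Delta_\omega(\partial\phi)\in C^{l-2,\gamma}$ for each coordinate
derivative $\partial$. Hence $\phi\in C^{l+1,\gamma}$, and by induction
$\phi$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo}]
Take $V=\Harm_0$. By \S\ref{chart}, the fibers of $S$ and $\widehat S$ over
$t$ are the two spaces of metrics in (1). For (2), set $\alpha_0=0$ and
$\nu=0$ in the graph above, and let
$\Theta'_t=\Theta_t+[h_t\alpha_1(t,0,0)]$.
\end{proof}

\subsection{The normalization}\label{gauge}
The proof is complete. We add a complement, which shows that
$h^{1,1}(\cX)$ is also the dimension of the space of solutions modulo the
automorphisms generated by $J_t\fz_0$.

\begin{proposition}
For each $p=(t,\alpha,\phi)\in\widehat S$ near the origin, there is a
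unique small $\zeta\in\fz_0$ such that the time-one flow of $-J_t\zeta$
pulls $\omega=\omega_{t,\alpha,\phi}$ back to a normalized solution.
\end{proposition}

\begin{proof}
The flow $\sigma_r$ of $-J_t\zeta$ is holomorphic and commutes with $G$, so
$\sigma_1^*\omega$ is again a solution near $g_t$. Let $w$ be the
$\omega$-potential of $\zeta$ with $g$-mean zero. Then
$-J_t\zeta=\nabla w$ and $\mathcal L_{\nabla w}\omega=dd^c_tw$, so
$\sigma_1^*\omega=\omega_{t,\alpha,\psi}$ with
$$\psi=\phi+\int_0^1\sigma_r^*w\,dr+\text{constant}.$$
The $K$-component of $\psi$ is a smooth function of $(p,\zeta)$: pair
$\psi$ with elements of $K$, and move $\sigma_r$ onto these smooth
functions by a change of variables. At $p=0$ this component is
$v_\zeta+O(|\zeta|^2)$. The finite-dimensional implicit function theorem
now gives the result.
\end{proof}

\section{Applications}\label{s5}

\begin{proof}[Proof of Corollary~\ref{cor}]
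The assumption says that $\fz_0'=\fz_0$. As $g$ is extremal and
$G$-invariant, $J_0\nabla s_g$ lies in $\fz'_0$, so $s^G_g=0$. The Futaki
invariant is nondegenerate on $V=0$, and Theorem~\ref{theotech} gives a
solution in $\Theta_t$ itself. If $\fz_0=0$, then \eqref{equiv} reads
$ds_\omega=0$.
\end{proof}

\subsection{Maximal torus symmetry}
Corollary~\ref{cor} applies whenever $G$ contains a maximal torus of $G'$,
because the Lie algebra of such a torus is its own centralizer. This
recovers the result of \cite{rst} on deformations with maximal torus
symmetry. For a trivial family, it gives the openness of the set of
extremal classes \cite{ls}.

\subsection{The Mukai--Umemura $3$-fold}
This Fano manifold has automorphism group $\mathrm{PSL}(2,\CC)$ and carries
a K\"ahler--Einstein metric \cite{don}, for which $G'=\mathrm{SO}(3)$. The
deformations considered in \cite{rst} are invariant under a subgroup $G$ of
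$\mathrm{SO}(3)$ that is dihedral of order $8$ or isomorphic to
$\mathrm O(2)$. Neither group fixes a nonzero element of
$\mathfrak{so}(3)$, so $\fz_0'=\fz_0=0$. For small $t$,
Corollary~\ref{cor} gives a metric of constant scalar curvature in
$c_1(\cM_t)$, and such a metric is K\"ahler--Einstein.

\end{document}
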